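\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\defining}[1]{\emph{\textbf{#1}}}
\newcommand{\NC}{\textsc{NC}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Choose}{\mathtt{choose}}
\newcommand{\Fix}{\mathtt{fix}}
\newcommand{\Halve}{\mathtt{halve}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{Canonization and Isomorphism Search\\ with Parallel Symmetric Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

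\begin{document}
\maketitle

\begin{abstract}
We prove that, for every class of graphs, a complete invariant for its colored members that is computable in \NC{} yields a canonical labeling that is computable in \NC{}. This is the parallel counterpart of a theorem of Gurevich. It answers a question of K\"obler and Verbitsky, who treated classes with small separators or small fixing sets.

The proof is based on symmetric choice, that is, on picking an arbitrary element of a canonically determined orbit. Instead of picking one vertex at a time, we pick from orbits of exponential size. We show that $O(\log^3 n\log\log n)$ such choices destroy all automorphisms.

The same method shows that finding an isomorphism and finding generators of the automorphism group are \NC{}-reducible to deciding graph isomorphism. The algorithm accesses its input only through colorings, so it also applies to hypergraphs, linear codes, and strings under a permutation group.
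\end{abstract}

\section{Introduction}

The graph isomorphism problem comes in four basic forms. One may want to decide whether two graphs are isomorphic, to find an isomorphism, to compute a complete invariant, or to compute a canonical labeling. With respect to polynomial time, these tasks form two pairs. Finding an isomorphism reduces to deciding whether there is one~\cite{Mathon79,KST93}, and Gurevich~\cite{Gurevich97} reduced canonical labeling to computing a complete invariant.

Both reductions individualize one vertex after another, and every step needs the outcome of the previous one. They can take linearly many rounds and so say nothing about parallel computation. K\"obler and Verbitsky~\cite[Question~1.1]{KV08} asked whether a complete invariant in \NC{} always yields a canonical labeling in \NC{}. They also pointed out that it is unclear whether search reduces to decision in parallel. As in Gurevich's theorem, the invariant is assumed to handle vertex colors. They answered their question for hereditary classes with separators of bounded size and for classes in which boundedly many vertices fix all automorphisms. General graphs have neither property.

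The obstacle to individualizing many vertices at once is that choices interact. Consider the pairs of edge vertices in a Cai-F\"urer-Immerman graph~\cite{CFI92} over an ordered base graph. Marking one vertex of a single pair on a cycle is harmless. Marking one vertex in every pair gives different isomorphism types, depending on which vertices are marked. For an arbitrary automorphism group, which moreover is unknown to the algorithm, such dependencies can be far more complicated.

In this article we answer both questions in full. Our starting point is the treatment of Gurevich's algorithm by Lichter and Schweitzer~\cite{LS22}, who implement it in Choiceless Polynomial Time with witnessed symmetric choice. We take two ideas from their work. First, if every choice is made from a canonically determined orbit, then all possible runs are isomorphic. Second, no automorphism has to be known while choosing: automorphisms can be read off afterwards by comparing the total orders produced by different runs. Their choice sets are listed explicitly and contain single vertices in the case of canonization. The two ideas remain valid for exponentially large orbits that are given implicitly, and we show how to find such orbits.

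\paragraph{Results.}
We work with arbitrary objects on a ground set of size~$n$ whose isomorphisms are bijections between the ground sets (Definition~\ref{def:objects}). The reader may think of graphs throughout.

\begin{theorem}\label{thm:canon}
For every class of objects~$\cK$, a canonical labeling for~$\cK$ is \NC{}-reducible to any complete invariant for colored $\cK$-objects, with $O(\log^3 n\log\log n)$ rounds of queries. In particular, if such an invariant is computable in \NC{}, then so is a canonical labeling.
\end{theorem}

\begin{theorem}\label{thm:search}
For every class of objects~$\cK$, finding an isomorphism between isomorphic $\cK$-objects and finding generators of the automorphism group of a $\cK$-object are \NC{}-reducible to deciding isomorphism of colored $\cK$-objects, with $O(\log^3 n\log\log n)$ rounds of queries.
\end{theorem}

Both reductions are deterministic. For the class of all graphs, oracles for uncolored graphs suffice. We also obtain a program checker for graph isomorphism in randomized \NC{}, and canonical labelings in \NC{} whenever the Weisfeiler-Leman algorithm succeeds in polylogarithmically many iterations.

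\paragraph{Our Technique.}
For every nontrivial orbit of the automorphism group we compute a system of blocks on which the group acts primitively, and we arrange these systems in a list. A system is free if it is still moved when all earlier systems are fixed. Picking one block from each free system is a single symmetric choice.

The difficulty is to make progress on the systems that are not free. For an arbitrary list there may be none. Our main observation is that the list should be sorted by the orders of the point stabilizers. A comparison of chief factors then shows that the choice shrinks the group on \emph{every} system, except possibly where the group has two minimal normal subgroups. This exception disappears after $O(\log\log n)$ further choices. So actions of quasipolynomial order can be made trivial with polylogarithmically many choices. The remaining primitive groups are built from large alternating groups. There we expose the natural actions and choose almost all of their points at once.

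\paragraph{Related Work.}
Symmetric choice was introduced by Gire and Hoang~\cite{GH98} and studied further by Dawar and Richerby~\cite{DR03}. The work closest to our theorems is~\cite{KV08}. Levet, Rombach, and Sieger~\cite{LRS23} extended its decomposition approach to graphs of bounded rank-width. For bounded treewidth and bounded rank-width, these specialized algorithms have smaller depth than our general one.

Some weaker tasks were known to reduce to decision in parallel. Mathon's computation of the order of the automorphism group~\cite{Mathon79} is nonadaptive. A single nontrivial automorphism can be found with nonadaptive queries~\cite{LT92}, and so can a nontrivial element in the intersection of two permutation groups~\cite{AT01}. Neither task gives an isomorphism between graphs with many automorphisms. Outside of isomorphism testing, parallel search needs polynomially many rounds for general independence oracles~\cite{KUW88}, while polylogarithmically many suffice for weighted matching~\cite{AV20}.

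Chains of kernels, maximal block systems, and the separate treatment of large alternating groups are established tools of parallel permutation group algorithms, due to Luks~\cite{Luks86} and to Babai, Luks, and Seress~\cite{BLS87}. In particular, recovering the natural action from a smallest orbital follows an idea of~\cite{BLS87}. Those algorithms are given generators of the group. We have none, and our output has to be canonical. The proof of Lemma~\ref{lem:chief} uses a type of argument familiar from varieties of groups~\cite[Chapter~5]{Neumann67}.

\paragraph{Structure of the Article.}
Section~\ref{sec:prelim} fixes notation and states the results from group theory that we use. Section~\ref{sec:choice} sets up symmetric choice in parallel. Section~\ref{sec:small} treats actions of small order and Section~\ref{sec:large} treats the general case. We prove the two theorems and their consequences in Section~\ref{sec:main} and close with open questions in Section~\ref{sec:discussion}.

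\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms have base~$2$. All groups are finite.

\subsection*{Permutation Groups}

If a group~$G$ acts on a set~$\Sigma$, then $G^\Sigma$ is the permutation group it induces, and $G_\alpha$ is the stabilizer of $\alpha\in\Sigma$. The \defining{constituents} of~$G$ on~$\Sigma$ are the groups~$G^\Delta$ for the orbits $\Delta\subseteq\Sigma$. An \defining{orbital} is an orbit on ordered pairs of distinct elements. A \defining{maximal block system} of a transitive group is an invariant partition into at least two classes on which the group acts primitively. Primitive groups always have degree at least~$2$. We use the following standard facts (see~\cite{DM96}).
\begin{enumerate}
\item[(G1)] A nontrivial normal subgroup of a primitive group is transitive.
\item[(G2)] The centralizer of a transitive group on~$\Sigma$ is semiregular, so its order is at most~$|\Sigma|$.
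\item[(G3)] A nonabelian minimal normal subgroup is a power $T^r$ of a nonabelian simple group~$T$, and $\Out(T^r)\cong\Out(T)\wr S_r$.
\item[(G4)] If $T$ is a nonabelian simple group, then $4$ divides~$|T|$ and $\Out(T)$ is solvable.
\end{enumerate}
Fact~(G4) and the next theorem, which sharpens a result of Cameron~\cite{Cameron81}, are consequences of the classification of finite simple groups.

\begin{theorem}[{Mar\'oti~\cite[Theorem~1.1]{Maroti02}}]\label{thm:maroti}
A primitive group~$L$ of degree~$d$ satisfies one of the following.
\begin{enumerate}
\item $(A_m)^r\le L\le S_m\wr S_r$, where the wreath product has its product action on the $r$-tuples of $k$-element subsets of~$[m]$, so $d=\binom{m}{k}^r$.
\item $L$ is one of the Mathieu groups $M_{11}$, $M_{12}$, $M_{23}$, and $M_{24}$.
\item $|L|<d^{1+\lfloor\log d\rfloor}$.
\end{enumerate}
\end{theorem}

\subsection*{Objects and Oracles}

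\begin{definition}[Class of Objects]\label{def:objects}
A \defining{class of objects}~$\cK$ is a set of strings. Each $X\in\cK$ specifies a \defining{ground set} $\Omega=[n]$, where $n$ is at most the length of~$X$. For all $X,Y\in\cK$ there is a set $\Iso(X,Y)$ of bijections between the ground sets, called isomorphisms. Identity maps, inverses of isomorphisms, and compositions of isomorphisms are isomorphisms.
\end{definition}

Examples are classes of graphs, of relational structures, and of hypergraphs, as well as linear codes under permutations of the coordinates and strings under a given permutation group.

A \defining{colored object} is a pair $(X,c)$ with $c\colon\Omega\to\mathbb{N}$. An isomorphism from $(X,c)$ to $(Y,d)$ is a map $\varphi\in\Iso(X,Y)$ with $d\circ\varphi=c$. Colored objects again form a class of objects. A \defining{complete invariant} is a function~$f$ with string values of polynomial length such that $f(X,c)=f(Y,d)$ if and only if $(X,c)\cong(Y,d)$. Oracles for colorings with values in~$[n]$ are enough, since we can replace every color by its rank and record the list of colors separately.

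A \defining{canonical labeling} assigns to each~$X$ a bijection $\lambda_X\colon\Omega\to[n]$ such that $\lambda_Y^{-1}\circ\lambda_X\in\Iso(X,Y)$ whenever $X\cong Y$. For graphs, this says that isomorphic graphs become equal after relabeling.

An \defining{\NC{}-reduction with $q$ rounds} is a logspace-uniform family of circuits of polynomial size and polylogarithmic depth with oracle gates, at most~$q$ of which lie on any path. Sorting, iterated multiplication of integers, and computing connected components are in \NC{}.

For the rest of the article we set
\[\ell:=\max\{3,\lceil\log n\rceil\}\qquad\text{and}\qquad s:=6\ell^2.\]

\section{Symmetric Choice in Parallel}\label{sec:choice}

A \defining{family} is a set of pairwise disjoint nonempty subsets of~$\Omega$, called its \defining{cells}. So a family has at most~$n$ cells. Its \defining{support} is the union of its cells. To \defining{individualize} a list $\bar S=(S_1,\dots,S_t)$ of distinct cells of a family, we replace a coloring~$c$ by
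\[c[\bar S](x):=(n+1)\,c(x)+\begin{cases}i&\text{if }x\in S_i,\\0&\text{if $x$ is in no }S_i.\end{cases}\]
For lists $\bar S$ and~$\bar T$ of equal length we have
\begin{equation}\label{eq:ind}
\Iso\big((X,c[\bar S]),(Y,d[\bar T])\big)=\big\{\varphi\in\Iso((X,c),(Y,d))\ \big|\ \varphi(S_i)=T_i\text{ for all }i\big\}.
\end{equation}
When we say that a group fixes a cell, we mean that it maps the cell to itself.

\subsection{Symmetric Procedures}

Our procedures access~$X$ only by submitting \defining{batches}, which are polynomially long lists of colorings of~$X$. For each coloring they receive a \defining{key} from a linearly ordered set. Two colorings in a batch get the same key if and only if the colored objects are isomorphic. Keys are only compared within one batch. Two runs of a procedure, on~$X$ and on~$Y$, are \defining{consistent} if, for every~$i$, this condition on keys holds for the union of their $i$-th batches. For example, any two runs are consistent if the keys are the values of a fixed complete invariant.

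A procedure maintains a coloring~$c$, initially constant~$0$, and some \defining{data}, which are nested sets and lists of numbers and elements of~$\Omega$. We call $\Aut(X,c)$ the \defining{current group}.

\begin{definition}[Symmetric Procedure]
A procedure is \defining{symmetric} if it consists of a sequence of steps, depending only on~$n$, of the following two kinds.
\begin{enumerate}
\item An \defining{invariant step} computes new data. For two consistent runs, every isomorphism between the current colored objects that carries old data to old data also carries new data to new data.
\item In a \defining{choice step}, the data describe a set~$\cC$ of lists of cells that is an orbit of the current group. The procedure picks any $\bar S\in\cC$, individualizes it, and adds it to the data.
\end{enumerate}
\end{definition}

The set~$\cC$ is never written down and may be exponentially large. The next lemma is the principle of symmetric choice from~\cite{Gurevich97,LS22}, adapted to our setting.

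\begin{lemma}\label{lem:invariance}
Consider two consistent runs of a symmetric procedure on isomorphic objects, with arbitrary choices. After every step, the current colored objects are isomorphic, and every isomorphism between them carries the data of the first run to the data of the second.
\end{lemma}
\begin{proof}
We use induction on the steps. The start and the invariant steps are clear. In a choice step, let $(X,c)$ and $(Y,d)$ be the current colored objects, let $\varphi$ be an isomorphism between them, and let $\bar S$ and~$\bar T$ be the chosen lists. By induction, $\varphi(\bar S)$ lies in the choice set of the second run. That set is an orbit, so some $\psi\in\Aut(Y,d)$ maps $\varphi(\bar S)$ to~$\bar T$. By~\eqref{eq:ind}, $\psi\circ\varphi$ is an isomorphism from $(X,c[\bar S])$ to $(Y,d[\bar T])$. Again by~\eqref{eq:ind}, every such isomorphism is an isomorphism of the old colored objects and maps $\bar S$ to~$\bar T$. Hence it carries data to data.
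\end{proof}

Comparing a run with itself shows that the data are always invariant under the current group.

\subsection{Choosing from Products}

\begin{definition}[Free Index]
Let $G$ be the current group, and let $\Sigma_1,\dots,\Sigma_t$ be $G$-invariant families with disjoint supports. Let $K_j$ be the normal subgroup of~$G$ that fixes all cells of $\Sigma_1,\dots,\Sigma_j$, where $K_0=G$. An index $j\in[t]$ is \defining{free} if $K_j\ne K_{j-1}$.
\end{definition}

\begin{lemma}\label{lem:product}
Let $J$ be the set of free indices. For each $j\in J$, let $\cC_j$ be a $G$-invariant set of lists of cells of~$\Sigma_j$ on which $K_{j-1}$ is transitive.
\begin{enumerate}
\item\label{itm:faithful} An element of~$G$ that fixes all cells of~$\Sigma_i$ for all free $i\le j$ lies in~$K_j$.
\item\label{itm:orbit} The product $\prod_{j\in J}\cC_j$ is an orbit of~$G$.
\item\label{itm:induce} Let $G'$ be the stabilizer of an element $(\bar S_j)_{j\in J}$ of the product, and let $j\in J$. Then $G'\cap K_{j-1}$ induces on~$\Sigma_j$ the full stabilizer of~$\bar S_j$ in $K_{j-1}^{\Sigma_j}$.
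\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{itm:faithful} follows by induction on~$j$, because $K_j=K_{j-1}$ for $j\notin J$.

For Part~\ref{itm:orbit}, note that the product is $G$-invariant. To map one of its elements to another, correct the entries in increasing order of~$j$. Entry~$j$ can be corrected by an element of~$K_{j-1}$, which leaves the earlier entries unchanged.

For Part~\ref{itm:induce}, let $g\in K_{j-1}$ fix~$\bar S_j$. Then $g$ fixes the entries up to~$j$. Correcting the later entries as above gives an $h\in K_j$ with $h\circ g\in G'$. This element lies in~$K_{j-1}$ and acts on~$\Sigma_j$ like~$g$.
\end{proof}

\paragraph{An example.}
Let $\Omega$ consist of $t$ pairs, and let $G$ swap pairs according to the words of a linear code in~$\mathbb{F}_2^t$. Let $\Sigma_j$ consist of the two singletons of the $j$-th pair. Then the free indices form an information set of the code. Picking one point from each free pair is a single choice step, after which the current group is trivial. Picking one point at a time would take as many steps as the dimension of the code.

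\medskip
All information needed to set up such choices is available in parallel.

\begin{lemma}\label{lem:compute}
Let $G$ be the current group and let $\cF$ be a family in the data. The following can be computed by invariant steps with $O(1)$ batches and further work in \NC{}.
\begin{enumerate}
\item The orbits and the orbitals of~$G$ on~$\cF$, both in a linear order.
\item For every orbit $\Delta\subseteq\cF$ with $|\Delta|\ge2$, a maximal block system~$\Sigma$ of~$G^\Delta$, together with the orbitals and the order of~$G^\Sigma$. We regard~$\Sigma$ as a family by replacing each block by its support.
\item The free indices of a list $\Sigma_1,\dots,\Sigma_t$ of families in the data with disjoint supports.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part~1, submit $c[S]$ and $c[S,S']$ for all distinct $S,S'\in\cF$. By~\eqref{eq:ind}, the classes of equal keys are the orbits and the orbitals. Order them by their keys. This order is respected by isomorphisms between consistent runs.

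For Part~2, start with the partition~$\Pi$ of~$\Delta$ into singletons. For each orbital $O\subseteq\Delta^2$, let $\Pi_O$ be the finest coarsening of~$\Pi$ in which every pair of~$O$ lies within a class. It is $G$-invariant and is found by computing connected components. If $\Pi_O\notin\{\Pi,\{\Delta\}\}$ for some~$O$, replace $\Pi$ by~$\Pi_O$ for the first such~$O$, and repeat. The number of classes drops to a proper divisor each time, so there are at most~$\ell$ repetitions.

The final partition~$\Sigma$ is a maximal block system. Indeed, suppose an invariant partition lay strictly between $\Sigma$ and~$\{\Delta\}$. Then the orbital of any pair that it joins and that $\Sigma$ separates would allow another repetition. The orbitals of~$G^\Sigma$ are images of those of~$G^\Delta$.

To find $|G^\Sigma|$, enumerate the cells arbitrarily as $S_1,\dots,S_d$. The orbit of~$S_i$ under the stabilizer of $S_1,\dots,S_{i-1}$ consists of those $S\in\{S_i,\dots,S_d\}$ for which $c[S_1,\dots,S_{i-1},S]$ and $c[S_1,\dots,S_i]$ have the same key. One batch determines all these orbits, and $|G^\Sigma|$ is the product of their sizes.

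For Part~3, let $\bar R$ enumerate the cells of $\Sigma_1,\dots,\Sigma_{j-1}$ arbitrarily. Then $j$ is free if and only if $c[\bar R,S]$ and $c[\bar R,S']$ have the same key for some distinct $S,S'\in\Sigma_j$. One batch decides this for all~$j$.

The group orders and the free indices do not depend on the enumerations, which are discarded. So all steps are invariant.
\end{proof}

\section{Families with Small Constituents}\label{sec:small}

Let $G$ be the current group and let $\cF$ be a family in the data. The procedure $\Choose(\cF)$ works as follows.
\begin{enumerate}
\item Compute a maximal block system for every orbit on~$\cF$ of size at least~$2$. List these systems as $\Sigma_1,\dots,\Sigma_t$ and set $L_j:=G^{\Sigma_j}$. The list is sorted so that the orders $|L_j|/|\Sigma_j|$ of the point stabilizers are nondecreasing. Ties are broken by the order of the orbits.
\item Compute the set~$J$ of free indices. Pick a cell $\alpha_j\in\Sigma_j$ for every $j\in J$ and individualize the list $(\alpha_j)_{j\in J}$.
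\item Return the family $\bigcup_{j\in J}\Sigma_j$.
\end{enumerate}
For free~$j$, the group $K_{j-1}$ induces a nontrivial normal subgroup of~$L_j$, which is transitive by~(G1). So, by Lemmas~\ref{lem:product} and~\ref{lem:compute}, the procedure is symmetric and uses $O(1)$ batches.

The sorting is essential. For $V=\mathbb{F}_2^d$ with $d\ge2$, let $V\rtimes\mathsf{GL}(V)$ act affinely on one system~$V$ and through $\mathsf{GL}(V)$ on another system $V\setminus\{0\}$. If the first system is listed first, then the second is not free, and the choice does not change the group induced on it.

Even with sorting there is an exception. Let $T$ be a nonabelian simple group, and let $T^4$ act on three copies of~$T$ by left and right multiplication with the pairs of factors $(1,2)$, $(3,4)$, and $(2,3)$. The third copy is not free, and the group induced on it survives the choice. The next lemma shows that all exceptions resemble this one.

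\begin{lemma}\label{lem:chief}
Let a group~$M$ act primitively on~$\Sigma$ with kernel~$K$, and set $L:=M/K$. Let $P_1,\dots,P_p$ be normal subgroups of~$M$ with
\[P_1\cap\dots\cap P_p\le K\qquad\text{and}\qquad |M:P_i|\le|L|/|\Sigma|\quad\text{for all }i.\]
Let $N$ be a minimal normal subgroup of~$L$ and let $C$ be its centralizer in~$L$. Then $N$ is nonabelian, $N$ and~$C$ are both regular, and some $P_i$ is the preimage of~$C$ in~$M$.
\end{lemma}
\begin{proof}
Set $Q_0:=M$ and $Q_i:=P_1\cap\dots\cap P_i$. Since $Q_p\le K$, the group~$N$ is a chief factor of~$M$ above~$Q_p$. By the Jordan-H\"older theorem for groups with operators, $N$ is $M$-isomorphic to a chief factor between $Q_i$ and~$Q_{i-1}$ for some~$i$. Moreover, $Q_{i-1}/Q_i$ is $M$-isomorphic to $Q_{i-1}P_i/P_i$. So $N$ is $M$-isomorphic to a chief factor $U/W$ of~$M$ with $P_i\le W$.

Let $D$ be the preimage of~$C$ in~$M$. It is the kernel of the conjugation action of~$M$ on~$N$, and hence also of the one on~$U/W$. Thus $P_i\le W\le D$. By (G1) and~(G2), $C$ is semiregular. Therefore
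\[|M:P_i|\ \ge\ |M:D|\ =\ |L|/|C|\ \ge\ |L|/|\Sigma|\ \ge\ |M:P_i|.\]
It follows that $D=P_i$ and $|C|=|\Sigma|$. So $C$ is regular, and then $N$ is regular by (G1) and~(G2). If $U/W$ were abelian, we would get $U\le D=P_i\le W$, which is false.
\end{proof}

\begin{corollary}\label{cor:stall}
Let $G'$ be the current group after $\Choose(\cF)$, and suppose that $G'^{\,\Sigma_j}=L_j$ for some~$j$. Then $L_j$ has a regular nonabelian minimal normal subgroup with a regular centralizer~$C$. Moreover, for some $i\in J$, the kernel of~$G'$ on~$\Sigma_i$ is the preimage of~$C$ in~$G'$.
\end{corollary}
\begin{proof}
The index~$j$ is not free, since otherwise $G'$ would fix~$\alpha_j$. For every free $i<j$, let $P_i$ be the kernel of~$G'$ on~$\Sigma_i$. By Lemma~\ref{lem:product}(\ref{itm:faithful}), the intersection of these kernels acts trivially on~$\Sigma_j$. Because $G'$ fixes~$\alpha_i$ and the list is sorted, we have $|G':P_i|\le|L_i|/|\Sigma_i|\le|L_j|/|\Sigma_j|$. Now apply Lemma~\ref{lem:chief} with $M=G'$.
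\end{proof}

Set $u:=\lceil\log\ell\rceil+1$. A \defining{pass} over~$\cF$ consists of $u$ calls of $\Choose$. The first call is applied to~$\cF$, and each further call is applied to the family returned by the previous one.

\begin{lemma}\label{lem:pass}
Let $G_0$ and~$G_u$ be the current groups before and after a pass over~$\cF$. For every $G_0$-orbit $\Delta\subseteq\cF$ with $|\Delta|\ge2$, the group $G_u^\Delta$ is a proper subgroup of~$G_0^\Delta$.
\end{lemma}
\begin{proof}
Let $G_v$ be the current group after the $v$-th call, and suppose that $G_u^\Delta=G_0^\Delta$. For each $v\in[u]$ we find a block system of the $v$-th call whose primitive action $\pi_v\colon G_{v-1}\to L^{(v)}$ satisfies $\pi_v(G_u)=L^{(v)}$. For $v=1$ we take the block system of~$\Delta$.

Assume that $\pi_v$ has been found. Since $G_u\le G_v$, Corollary~\ref{cor:stall} applies to it. We obtain a regular nonabelian minimal normal subgroup $N_v\cong T_v^{r_v}$ of~$L^{(v)}$ with a regular centralizer~$C_v$. We also obtain a subfamily of the returned family on which $G_v$ acts as $L^{(v)}/C_v$, via~$\pi_v$. This quotient is nontrivial, so $G_v$ has an orbit of size at least~$2$ in that subfamily. If $v<u$, let $\pi_{v+1}$ be the primitive action that the next call computes for this orbit. It factors into surjections
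\[G_v\longrightarrow L^{(v)}/C_v\longrightarrow L^{(v+1)}.\]
The first of them remains surjective on~$G_u$, so $\pi_{v+1}(G_u)=L^{(v+1)}$.

\begin{claim}\label{clm:rank}
For every $v<u$ we have $2r_{v+1}<r_v$.
\end{claim}
\begin{proof}
The group $L^{(v)}/C_v$ acts faithfully on~$N_v$ by conjugation. Its minimal normal subgroup $N_vC_v/C_v$ has trivial centralizer and is therefore its only minimal normal subgroup. In contrast, $L^{(v+1)}$ has at least two, because $C_{v+1}$ is a nontrivial normal subgroup that meets $N_{v+1}$ trivially. So $L^{(v+1)}$ is a proper quotient of $L^{(v)}/C_v$, and hence a quotient of $L^{(v)}/N_vC_v$.

By~(G3), the latter group embeds into $\Out(T_v)\wr S_{r_v}$. Since $\Out(T_v)$ is solvable, the product of the orders of the nonabelian composition factors of~$L^{(v+1)}$ divides~$r_v!$. There are at least $r_{v+1}$ such factors, so $4^{r_{v+1}}$ divides~$r_v!$ by~(G4). But $2^{r_v}$ does not divide~$r_v!$.
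\end{proof}

Claim~\ref{clm:rank} gives $r_1>2^{u-1}\ge\ell$. On the other hand, $N_1$ is regular on a family, so $2^{r_1}\le|N_1|\le n$ and $r_1\le\ell$. This is a contradiction.
\end{proof}

The procedure $\Fix(\cF)$ performs $s$ passes, each over the same family~$\cF$.

\begin{lemma}\label{lem:fix}
The procedure $\Fix(\cF)$ is symmetric and uses $O(\ell^2\log\ell)$ batches. Suppose that all constituents of the current group~$G$ on~$\cF$ have order at most~$2^s$. Then, after $\Fix(\cF)$, the current group is exactly the subgroup of~$G$ that fixes all cells of~$\cF$.
\end{lemma}
\begin{proof}
There are $su$ calls of $\Choose$, which gives the first assertion. By Lemma~\ref{lem:pass}, each pass at least halves the largest order of a constituent on~$\cF$, unless that order is already~$1$. So the final group fixes all cells of~$\cF$. Conversely, every individualized set is a union of cells of~$\cF$. Hence every element of~$G$ that fixes all these cells lies in the final group.
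\end{proof}

\section{Large Primitive Groups}\label{sec:large}

We now remove the bound on the constituents. In a primitive group of large order, individualizing one point exposes natural actions of alternating groups.

\begin{lemma}\label{lem:rows}
Let $L$ be primitive on~$\Sigma$, with $|\Sigma|\le n$ and $|L|>2^s$, and let $\alpha\in\Sigma$. From $\alpha$ and the orbitals of~$L$ one can compute in \NC{} a set of at most~$\ell$ disjoint subsets of~$\Sigma$, called \defining{rows}, with the following properties.
\begin{enumerate}
\item\label{itm:rowinv} The construction commutes with renaming the elements of~$\Sigma$. In particular, $L_\alpha$ permutes the rows.
\item\label{itm:rowbase} Only the identity of~$L_\alpha$ fixes all elements of all rows.
\item\label{itm:rowalt} Every row~$R$ has more than $4\ell$ elements. There is a subgroup $A_R\le L_\alpha$ that preserves~$R$, acts faithfully on it as $\Alt(R)$, and is contained in every nontrivial normal subgroup of~$L$.
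\end{enumerate}
\end{lemma}
\begin{proof}
The Mathieu groups have order less than $2^{28}\le2^s$, and $n^{1+\ell}\le2^s$. So $L$ falls under the first case of Theorem~\ref{thm:maroti}. We identify~$\Sigma$ with the set of $r$-tuples of $k$-subsets of~$[m]$. This identification is used only in the analysis. By passing to complements, we may assume that $1\le k\le m/2$.

Since $\binom{m}{k}\ge\max\{m,2^k\}$, we have $r\log m\le\ell$ and $rk\le\ell$. Thus
\[6\ell^2<\log|L|\le rm\log m+r\log r\le m\ell+\ell^2.\]
It follows that $m>5\ell$ and $m-k>4\ell$.

The group~$L$ is transitive on the $r$ coordinates, because projecting onto a proper nonempty invariant set of coordinates would give nontrivial blocks. So $(A_m)^r$ is a minimal normal subgroup of~$L$. Its centralizer is trivial, and hence it is contained in every nontrivial normal subgroup.

Call two tuples \emph{adjacent} if they differ in exactly one coordinate, and there by exchanging a single element. The adjacent pairs form one orbital of~$L$, and every tuple has $rk(m-k)$ neighbors. We show that all other orbitals are larger. Let $\beta\ne\alpha$ be nonadjacent to~$\alpha$. The group~$L_\alpha$ contains the product of the groups $\Alt([m]\setminus\alpha_i)$, each acting in its coordinate~$i$.
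\begin{itemize}
\item If $e:=|\beta_i\setminus\alpha_i|\ge2$ for some~$i$, then $e\le k\le m-k-2$. So the $L_\alpha$-orbit of~$\beta$ has at least $\binom{m-k}{e}\ge\binom{m-k}{2}$ elements.
\item Otherwise $\beta$ differs from~$\alpha$ in at least two coordinates, and its orbit has at least $(m-k)^2\ge\binom{m-k}{2}$ elements.
\end{itemize}
Since $\binom{m-k}{2}\ge2\ell(m-k)>rk(m-k)$, adjacency is the unique smallest orbital.

The neighbors of~$\alpha$ correspond to the triples $(i,a,b)$, where $a\in\alpha_i$ is exchanged for $b\in[m]\setminus\alpha_i$. We define the rows to be the sets
\[R_{i,a}:=\{(i,a,b)\mid b\in[m]\setminus\alpha_i\}\qquad\text{for }i\in[r]\text{ and }a\in\alpha_i.\]
There are $rk\le\ell$ rows, each of size $m-k>4\ell$.

Two distinct neighbors $(i,a,b)$ and $(i',a',b')$ of~$\alpha$ are adjacent if and only if $i=i'$ and either $a=a'$ or $b=b'$. Among the neighbors of~$\alpha$, they have $m-k-2>\ell$ common neighbors in the first case and $k-2<\ell$ in the second. So they lie in the same row if and only if they are adjacent and have more than~$\ell$ such common neighbors. This description uses only $\alpha$ and the orbitals, and it can be evaluated in \NC{}. Part~\ref{itm:rowinv} follows.

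An element of $S_m\wr S_r$ that fixes $\alpha$ and all triples $(i,a,b)$ fixes every coordinate and every element of~$[m]$ in it. This proves Part~\ref{itm:rowbase}. For Part~\ref{itm:rowalt} and $R=R_{i,a}$, take $A_R:=\Alt([m]\setminus\alpha_i)$, acting in coordinate~$i$. It is a subgroup of~$(A_m)^r$.
\end{proof}

Let $G$ be the current group. The procedure $\Halve$ has four stages. We write $G_i$ for the current group after stage~$i$.
\begin{enumerate}
\item Call $\Choose$ on the family of all singletons of~$\Omega$. Let $\Sigma_j$, $L_j$, $K_j$, $J$, and~$\alpha_j$ be as in this call. An index~$j$ is \defining{large} if $|L_j|/|\Sigma_j|>2^s$, and \defining{small} otherwise. Small indices precede large ones.
\item For every large $j\in J$, compute the rows of $L_j$ and~$\alpha_j$. Each row is a subfamily of~$\Sigma_j$. Let $\cS$ be the family consisting of the supports of all rows and the cells of~$\Sigma_j$ for all small $j\in J$. Call $\Fix(\cS)$.
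\item List all rows as $R_1,\dots,R_p$ and compute the free indices of this list with respect to~$G_2$. For each free~$i$, pick a list of $|R_i|-2$ distinct cells of~$R_i$. Individualize the concatenation of these lists.
\item Call $\Fix(\cR)$ for the family $\cR:=R_1\cup\dots\cup R_p$.
\end{enumerate}

\begin{lemma}\label{lem:halve}
The procedure $\Halve$ is symmetric and uses $O(\ell^2\log\ell)$ batches. If $\Delta\subseteq\Omega$ is a $G$-orbit with $|\Delta|\ge2$, then every $G_4$-orbit in~$\Delta$ has size at most~$|\Delta|/2$.
\end{lemma}
\setcounter{claim}{0}
\begin{proof}
The bound on the batches follows from Lemmas~\ref{lem:compute} and~\ref{lem:fix}. Computing the rows is an invariant step by Lemma~\ref{lem:rows}(\ref{itm:rowinv}).

For small $j\in J$, the group~$G_1$ fixes~$\alpha_j$ and so induces a group of order at most~$2^s$ on~$\Sigma_j$. For large $j\in J$, it induces a group of order at most $\ell!\le2^s$ on the supports of the rows in~$\Sigma_j$. So, by Lemma~\ref{lem:fix}, $G_2$ is exactly the subgroup of~$G_1$ that fixes all cells of~$\cS$. In particular, every row is $G_2$-invariant.

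\begin{claim}\label{clm:alt}
On every row~$R$, the group~$G_2$ induces at least $\Alt(R)$.
\end{claim}
\begin{proof}
Let $R\subseteq\Sigma_j$. Because $j$ is free, $K_{j-1}^{\Sigma_j}$ is a nontrivial normal subgroup of~$L_j$ and so contains~$A_R$. Since $A_R$ fixes~$\alpha_j$, Lemma~\ref{lem:product}(\ref{itm:induce}) provides a subgroup $H\le G_1\cap K_{j-1}$ with $H^{\Sigma_j}=A_R$.

All small indices precede~$j$, so $H$ fixes all cells of the small systems. Hence $H\cap G_2$ is the kernel of the action of~$H$ on the supports of the rows. Every system has at most~$\ell$ rows, so $H/(H\cap G_2)$ embeds into a direct product of copies of~$S_\ell$. Its composition factors therefore have order at most $\ell!<|A_R|$.

Consequently, the simple group~$A_R$ is not a quotient of $H/(H\cap G_2)$. The image of $H\cap G_2$ in~$A_R$ is thus a nontrivial normal subgroup, and so it is all of~$A_R$.
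\end{proof}

By Claim~\ref{clm:alt}, the rows are the orbits of~$G_2$ on~$\cR$. So Lemma~\ref{lem:compute} lists them in an invariant order. Let $i$ be a free index of this list. The subgroup of~$G_2$ that fixes all cells of $R_1,\dots,R_{i-1}$ induces on~$R_i$ a nontrivial normal subgroup of the alternating or symmetric group. This subgroup contains $\Alt(R_i)$, so it is transitive on the lists of $|R_i|-2$ distinct cells. By Lemma~\ref{lem:product}(\ref{itm:orbit}), stage~3 chooses from an orbit. Hence $\Halve$ is symmetric.

\begin{claim}\label{clm:two}
All constituents of~$G_3$ on~$\cR$ have order at most~$n$.
\end{claim}
\begin{proof}
An element $g\in G_3$ moves at most two cells of each free row. So $g^2$ fixes all cells of all free rows, and by Lemma~\ref{lem:product}(\ref{itm:faithful}) it fixes all cells of~$\cR$. Thus $G_3^{\cR}$ has exponent at most~$2$ and is abelian. A transitive abelian group is regular.
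\end{proof}

By Claim~\ref{clm:two} and Lemma~\ref{lem:fix}, the group~$G_4$ fixes all cells of~$\cR$. By Lemma~\ref{lem:rows}(\ref{itm:rowbase}), it acts trivially on~$\Sigma_j$ for every large $j\in J$. It also acts trivially on~$\Sigma_j$ for every small $j\in J$, because $G_2$ does. By Lemma~\ref{lem:product}(\ref{itm:faithful}), it then acts trivially on all~$\Sigma_j$.

The orbit~$\Delta$ is the support of some~$\Sigma_j$, which divides it into at least two cells of equal size. Every $G_4$-orbit in~$\Delta$ lies within one of these cells.
\end{proof}

\section{Canonization and Search}\label{sec:main}

We first assemble the procedure that underlies both theorems.

\begin{lemma}\label{lem:main}
There is a symmetric procedure with $O(\ell^3\log\ell)$ batches whose final data contain a bijection $\lambda\colon\Omega\to[n]$. Apart from obtaining the keys, it runs in \NC{}. If two consistent runs on isomorphic objects $X$ and~$Y$ produce $\lambda_X$ and~$\lambda_Y$, then $\lambda_Y^{-1}\circ\lambda_X\in\Iso(X,Y)$.
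\end{lemma}
\begin{proof}
Call $\Halve$ $\ell$ times. By Lemma~\ref{lem:halve} and $n\le2^\ell$, all orbits of the current group on~$\Omega$ are then singletons. Order them by Lemma~\ref{lem:compute}, and let $\lambda(x)$ be the position of~$x$ in this order.

The procedure has polylogarithmically many steps, each in \NC{}. Choices are implemented by taking the first cells with respect to the numbering of~$\Omega$ in the input. Every choice adds $O(\log n)$ bits to the colors, and every family has at most~$n$ cells. So all queries and data have polynomial size.

For two consistent runs, Lemma~\ref{lem:invariance} gives an isomorphism~$\varphi$ between the final colored objects that carries $\lambda_X$ to~$\lambda_Y$. That is, $\lambda_Y\circ\varphi=\lambda_X$. Hence $\lambda_Y^{-1}\circ\lambda_X=\varphi\in\Iso(X,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
Run the procedure of Lemma~\ref{lem:main}, using the lexicographically ordered values of the complete invariant as keys. Each batch costs one round of queries. Any two runs are consistent, so $X\mapsto\lambda_X$ is a canonical labeling. If the invariant is in \NC{}, we replace the oracle gates by circuits for it.
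\end{proof}

For the second theorem no invariant is available. We therefore create keys that are valid for just two runs, and obtain the isomorphism by comparing the resulting orders as in~\cite[Section~4]{LS22}.

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Let $X\cong Y$. Run the procedure of Lemma~\ref{lem:main} on $X$ and~$Y$ in lockstep. Whenever the runs submit their batches, concatenate the two lists of colored objects. In one round, ask the decision oracle about all pairs of entries. The key of an entry is the position of the first entry isomorphic to it. The two runs are consistent by construction, so $\lambda_Y^{-1}\circ\lambda_X$ is an isomorphism.

To find generators of $\Aut(X)$, consider all $1\le i<y\le n$ in parallel. Test whether $X$ with the singletons of $1,\dots,i-1,i$ individualized is isomorphic to $X$ with the singletons of $1,\dots,i-1,y$ individualized. If so, find an isomorphism by the first part, applied to colored objects. Together with the identity, the maps found for a fixed~$i$ represent all cosets of the pointwise stabilizer of~$[i]$ in that of~$[i-1]$. So the maps for all~$i$ generate $\Aut(X)$.
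\end{proof}

We finally turn to graphs, where colors can be removed.

\begin{corollary}\label{cor:graphs}
Finding an isomorphism between two graphs and finding generators of the automorphism group of a graph are \NC{}-reducible to deciding isomorphism of uncolored graphs. If uncolored graphs have a complete invariant in \NC{}, then they have a canonical labeling in \NC{}.
\end{corollary}
\begin{proof}
Given a graph with colors in~$[n]$, attach $i+1$ new leaves to every vertex of color~$i$. The original vertices are those of degree at least~$2$, and their colors are determined by the number of adjacent leaves. So this \NC{}-computable transformation preserves isomorphism and nonisomorphism. Now apply Theorems~\ref{thm:canon} and~\ref{thm:search}.
\end{proof}

\begin{corollary}
Let $\cK$ be a class of graphs and let $k$ be fixed. Suppose that the $k$-dimensional Weisfeiler-Leman algorithm distinguishes any two nonisomorphic colored $\cK$-graphs within polylogarithmically many iterations. Then $\cK$ has a canonical labeling in \NC{}.
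\end{corollary}
\begin{proof}
Each iteration is in \NC{}~\cite{GV06}. In every iteration, record the sorted list of the descriptions of the new colors, with multiplicities, and rename the colors by their ranks. The recorded lists form a complete invariant for colored $\cK$-graphs, and Theorem~\ref{thm:canon} applies.
\end{proof}

A \defining{checker} in the sense of Blum and Kannan~\cite{BK95} receives an input and oracle access to a program. It accepts if the program is correct on all inputs. It rejects with probability at least~$2/3$ if the program is wrong on the given input. Their checker for graph isomorphism uses the sequential search reduction, which we can now replace.

\begin{corollary}
Graph isomorphism has a checker in randomized \NC{}.
\end{corollary}
\begin{proof}
Let the input be $(X,Y)$. If the program answers that $X\cong Y$, run the search reduction of Corollary~\ref{cor:graphs} with the program as oracle. Accept if and only if the output is an isomorphism.

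Otherwise we use the test of~\cite{BK95}. Let $Z$ be a random relabeling of $X$ or~$Y$, selected by a fair coin. Require the program to answer that $X\cong Z$ exactly if $X$ was selected. A correct program always passes. If $X\cong Y$, then $Z$ is independent of the coin, so the test fails with probability~$1/2$. To relabel in \NC{}, sort random labels of $O(\log n)$ bits and discard the trial in the unlikely case of a tie. A constant number of parallel trials suffices.
\end{proof}

\section{Discussion}\label{sec:discussion}

We showed that the two classical reductions of isomorphism testing, from search to decision and from canonical labelings to complete invariants, can be carried out in \NC{}. This needs no assumption on the input beyond an oracle that accepts colors. In particular, it covers the minor-closed classes singled out in~\cite{KV08}. To canonize a class in parallel, it is now enough to compute a complete invariant for its colored members.

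We do not know the optimal number of rounds. Can an isomorphism of graphs be found with constantly many rounds, or with a single one? Is there an analog of Theorem~\ref{thm:canon} for logarithmic space? Our analysis also depends on the classification of finite simple groups, through~(G4) and Theorem~\ref{thm:maroti}. It would be interesting to avoid this.

Finally, the keys in the proof of Theorem~\ref{thm:search} depend on the pair of inputs, so they do not form an invariant. For Choiceless Polynomial Time with witnessed symmetric choice, an isomorphism test does yield a complete invariant~\cite{LS22}. Our results leave open whether this holds for \NC{} or for polynomial time. By Theorem~\ref{thm:canon}, it is the only step still missing between parallel isomorphism testing and parallel canonization.

\end{document}
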